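\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\Sp}{\mathrm{Sp}}
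\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{ex}}}
\newcommand{\Mpst}{\mathrm{Mot}_{\mathrm{pst}}}
\newcommand{\Mloc}{\mathrm{Mot}_{\mathrm{loc}}}
\newcommand{\Uloc}{U_{\mathrm{loc}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}

\title{Keller sequences and prestable motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question, raised by Levy, Liang and Sosnilo, of whether the functor from prestable motives to localising motives is fully faithful. Using Keller sequences with projective-injective kernel, we show that every finitary localising invariant of additive $\infty$-categories extends to a localising invariant of stable $\infty$-categories. It follows that the functor is fully faithful on the thick subcategory generated by the motives of additive $\infty$-categories. We then show that on the whole category it is not full.
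\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nonconnective $\K$-theory and topological Hochschild homology turn Karoubi sequences of stable $\infty$-categories into cofibre sequences, and they preserve filtered colimits. Blumberg, Gepner and Tabuada \cite{BGT13} constructed the universal functor
\[ \Uloc\colon \Cat \to \Mloc \]
with these two properties. Its target, the $\infty$-category of localising motives, is now known to be a Dwyer--Kan localisation of its source \cite{RSW25} and to be rigid \cite{Efi25}.

Many results on such invariants, the Dundas--Goodwillie--McCarthy theorem among them, concern only connective ring spectra or, more generally, additive $\infty$-categories. Levy, Liang and Sosnilo \cite{LLS26} recently developed a theory of motives adapted to this setting. They construct a universal finitary localising invariant $U\colon \Add \to \Mpst$ of additive $\infty$-categories, and call the objects of its target \emph{prestable motives}. Passing to stable envelopes induces a colimit preserving functor
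\[ \Phi\colon \Mpst \to \Mloc, \qquad \Phi U(A) = \Uloc(\St A). \]
They prove that the unit corepresents $\K$-theory in $\Mpst$, as it does in $\Mloc$. The functor $\Phi$ is not essentially surjective, by \cite[Theorem 7.11]{LS25} or \cite[Theorem 7.1]{Efi25}. Whether it is fully faithful is left open in the introduction of \cite{LLS26}, where the authors say that they doubt it.

The difficulty is that $\Mloc$ has many sources of morphisms which ignore connectivity. An exact functor $\St A \to \St B$ need not carry $A$ into $B$. A general morphism of motives is only a zig-zag, and it may pass through stable $\infty$-categories on which an invariant of additive $\infty$-categories is not defined. Such invariants can be evaluated on the $c$-categories of Levy and Sosnilo \cite{LS25}, which have finite resolutions by envelopes of additive $\infty$-categories, but a general stable $\infty$-category has no such resolution.

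Our approach comes from the theory of Keller sequences of Harpaz and Marlowe \cite{HM26}. They show that the quotient of an exact $\infty$-category by a retract-closed, left and right special subcategory is a Dwyer--Kan localisation. They then prove the Gillet--Waldhausen theorem by exhibiting a category of complexes as the Keller quotient of a category of resolutions \cite[\S4.3]{HM26}. We observe that when the kernel of a Keller sequence consists of projective-injective objects, the morphisms being inverted are split inclusions, so the sequence remains exact after all exact structures are forgotten. An invariant of additive $\infty$-categories can therefore be applied to it, even when the quotient is stable. We show that sequences of this kind are preserved by the $\rS$-construction and by a Calkin construction, and obtain the following.

\begin{theorem*}[Theorem \ref{thm:extension}]
Let $E$ be a finitary localising invariant of additive $\infty$-categories. Then there is an $\aleph_1$-finitary localising invariant $\widetilde E$ of stable $\infty$-categories with $E \simeq \widetilde E \circ \St$.
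\end{theorem*}

In particular $E(A)$ depends only on $\St A$, and is functorial in all exact functors between stable envelopes. Applying the theorem to $E = U$, we find that the two theories of motives agree on additive $\infty$-categories.

\begin{theorem*}[Theorem \ref{thm:ff}]
The map $\hom(X,Y) \to \hom(\Phi X,\Phi Y)$ is an equivalence for every prestable motive $X$ and every $Y$ in the thick subcategory generated by the motives of additive $\infty$-categories.
\end{theorem*}

Some restriction on $Y$ is necessary, and the doubt expressed in \cite{LLS26} is justified.

\begin{theorem*}[Theorem \ref{thm:not-full}]
The functor $\Phi\colon \Mpst \to \Mloc$ is not full.
\end{theorem*}

The target in our counterexample is an infinite sum of increasingly desuspended truncations of the motives $U(\FF_p)$, for varying primes $p$. Such a sum is a product in $\Mpst$, whereas in $\Mloc$ it receives additional morphisms. We do not decide whether $\Phi$ is faithful.

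Several of our tools have precedents. Applying an invariant of additive categories degreewise to the $\rS$-construction is due to Dundas and McCarthy \cite{DM96} in the case of $\THH$. The case $j=0$ of Proposition \ref{prop:gw} is an analogue of the sphere theorem of Blumberg and Mandell \cite{BM20}. Evaluating an invariant on complexes relative to acyclic complexes goes back to Keller \cite{Kel99}, and our Calkin construction is modelled on Schlichting's suspension of Frobenius pairs \cite{Sch06}. The use of Calkin categories to describe morphisms of motives, and the pairing of nilpotent modules with truncated polynomial algebras in \S\ref{sec:not-full}, follow ideas of Efimov \cite{Efi25}.

\subsection*{Organisation}

In \S\ref{sec:prelim} we recall the universal properties of the two categories of motives. The extension theorem occupies \S\ref{sec:extension}. We define $\widetilde E$ in \S\ref{sec:additivisation} and \S\ref{sec:calkin}, study the relevant Keller sequences in \S\ref{sec:frobenius}, and use them in \S\ref{sec:gw} to show that $\widetilde E$ extends $E$. In \S\ref{sec:localisation} we prove that $\widetilde E$ is localising. The final \S\ref{sec:motives} is devoted to $\Phi$. The positive result is in \S\ref{sec:ff}, and the counterexample is in \S\ref{sec:not-full}, after preparations in \S\ref{sec:complete} and \S\ref{sec:truncated}.

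\subsection*{LLM declaration}

This paper was written by a large language model.

\section{Preliminaries}\label{sec:prelim}

We write $\Add$ and $\Cat$ for the compactly generated $\infty$-categories of small additive and small stable $\infty$-categories. Mapping spectra in a stable $\infty$-category are denoted by $\hom$. For $A \in \Add$ we write $A(x,y)$ for the connective spectrum of maps from $x$ to $y$. Thus $A(x,y) = \tau_{\geq 0}\hom(x,y)$ if $A$ is a full subcategory of a stable $\infty$-category. An $A$-module is an additive functor $A^\op \to \Sp$, and $\St A$ is the stable subcategory of $A$-modules generated by the representable ones.

A null-composite sequence $D \to C \to Q$ in $\Cat$ is a \emph{Karoubi sequence} if $D \to C$ is fully faithful and $C/D \to Q$ is an equivalence after idempotent completion. A null-composite sequence in $\Add$ is Karoubi if its image under $\St$ is. Equivalently, its first functor is fully faithful and it is a cofibre sequence after idempotent completion.

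A functor from $\Add$ or $\Cat$ to a stable $\infty$-category is a \emph{localising invariant} if it sends $0$ to $0$ and Karoubi sequences to cofibre sequences. It then preserves finite products and is insensitive to idempotent completion. It is \emph{finitary}, resp.\ \emph{$\aleph_1$-finitary}, if it preserves filtered, resp.\ $\aleph_1$-filtered, colimits.

\begin{lemma}\label{lem:criterion}
Let $p\colon A \to B$ be an essentially surjective additive functor which vanishes on a full additive subcategory $Z$. Suppose that for every $y \in A$ the $A$-module
\[ J_y = \fib[A(-,y) \to B(p(-),py)] \]
lies in the localising subcategory generated by the modules $A(-,z)$ with $z \in Z$. Then $Z \to A \to B$ is a Karoubi sequence.
\end{lemma}
\begin{proof}
The module $B(p(-),py)$ vanishes on $Z$, so by assumption it is the localisation of $A(-,y)$ away from $Z$. Its value at $x$ is therefore the mapping spectrum from $x$ to $y$ in $\St A/\St Z$. Hence $\St A/\St Z \to \St B$ is fully faithful on generators and hits all generators.
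\end{proof}

\begin{lemma}\label{lem:triangular}
Suppose that $A$ is generated under finite sums by full additive subcategories $A_n$, $n \in \ZZ$, with no non-zero mapping spectra from $A_m$ to $A_n$ for $m>n$. Then $\bigoplus_n E(A_n) \simeq E(A)$ for every finitary localising invariant $E$.
\end{lemma}
\begin{proof}
By finitarity and induction we may assume that only $A_0$ and $A_1$ are non-zero. Then $\St A_1 \to \St A/\St A_0$ is an equivalence. This gives a Karoubi sequence $A_0 \to A \to A_1$, split by the inclusion of $A_1$.
\end{proof}

We shall use the following universal properties.
\begin{enumerate}
\item[(U1)] By \cite[Theorems E and F]{LLS26}, $\Mpst$ is presentable and stable. For every cocomplete stable $\infty$-category $\cX$, restriction along $U$ identifies colimit preserving functors $\Mpst \to \cX$ with finitary localising invariants $\Add \to \cX$.
\item[(U2)] The same holds for $\Uloc\colon \Cat \to \Mloc$ by \cite{BGT13}. This functor is symmetric monoidal, and the unit corepresents nonconnective $\K$-theory.
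\item[(U3)] By \cite[\S1]{RSW25}, restriction along $\Uloc$ also identifies exact $\aleph_1$-finitary functors out of $\Mloc$ with $\aleph_1$-finitary localising invariants.
\end{enumerate}
For a ring $R$ we write $U(R)$ for the motive of the category of finitely generated projective $R$-modules, so that $\Phi U(R) = \Uloc(\Perf R)$.

\begin{lemma}\label{lem:unit}
The objects $U(A)$ generate $\Mpst$ as a localising subcategory. If $G$ is an exact endofunctor of $\Mpst$, then every natural transformation $U \to GU$ extends to a natural transformation $\id \to G$.
\end{lemma}
\begin{proof}
Let $\Add^\omega$ denote the compact objects of $\Add$ and put $\cP = \Fun((\Add^\omega)^\op,\Sp)$. Colimit preserving functors out of $\cP$ correspond to finitary functors out of $\Add$, so $U$ gives a functor $L\colon \cP \to \Mpst$. By (U1) with $\cX = \Sp^\op$, the right adjoint of $L$ is fully faithful. This proves the first claim.

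We have $\cP = \Ind(\cP_0)$, where $\cP_0$ is the free stable $\infty$-category on $\Add^\omega$. The given transformation, restricted to $\Add^\omega$, extends to a transformation $L \to GL$ of exact functors on $\cP_0$. It extends further to $\cP$ because $L$ is left Kan extended from $\cP_0$, and it descends to $\Mpst$ because $L$ is a localisation. The result agrees with the given transformation on $\Add^\omega$. It therefore agrees with it on $\Add$, since $U$ is left Kan extended from $\Add^\omega$.
\end{proof}

\section{Extending localising invariants}\label{sec:extension}

Throughout this section we fix a finitary localising invariant $E\colon \Add \to \cX$, where $\cX$ is presentable and stable. Our goal is the following.

\begin{theorem}\label{thm:extension}
There is an $\aleph_1$-finitary localising invariant $\widetilde E\colon \Cat \to \cX$ together with a natural equivalence $E \simeq \widetilde E \circ \St$.
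\end{theorem}

\subsection{Additivisation}\label{sec:additivisation}

It will be convenient to work with exact $\infty$-categories which are embedded in a stable one.

\begin{definition}
A \emph{pair} $(C,\cE)$ consists of a small stable $\infty$-category $C$ and a full subcategory $\cE$ which contains $0$ and is closed under extensions. A morphism of pairs is an exact functor which preserves the subcategories. The pair is \emph{split} if $\hom(x,y)$ is connective for all $x,y \in \cE$.
\end{definition}

We often omit $C$ from the notation. A stable $\infty$-category $C$ is regarded as the pair $(C,C)$, and an additive $\infty$-category $B$ as the split pair $(\St B,B)$.

A functor $F$ from pairs to $\cX$ is \emph{additive} if $F(f) \simeq F(f')+F(f'')$ for every cofibre sequence $f' \to f \to f''$ of morphisms of pairs. Such a functor vanishes on any pair which has an endomorphism $f$ with $f \simeq \id \oplus f$. It also sends $D \to C \to C/D$ to a cofibre sequence whenever the inclusion $D \subseteq C$ has a right adjoint.

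Let $\rS_n\cE \subseteq \rS_n C$ consist of the filtered objects $0 = x_0 \to \dots \to x_n$ all of whose subquotients lie in $\cE$. Regarding $\rS_n\cE$ merely as an additive $\infty$-category, we define
\[ E_0(\cE) = \Omega\,|E(\rS_\bullet\cE)|. \]
Since $\rS_0\cE = 0$ and $\rS_1\cE = \cE$, there is a natural map $E(\cE) \to E_0(\cE)$. For $1 \leq i \leq n$ and $b \in \cE$, let $P_ib \in \rS_n\cE$ be the filtered object which is $0$ in degrees below $i$ and $b$ in the remaining degrees. Then $\hom(P_ib,y) = \hom(b,y_i)$.

\begin{lemma}\label{lem:additive}
The functor $E_0$ is additive. If $\cE$ is split, then $E(\cE) \to E_0(\cE)$ is an equivalence.
\end{lemma}
\begin{proof}
For additivity it suffices to show that the outer terms of an extension give an equivalence $E_0(\rS_2\cE) \to E_0(\cE \times \cE) \simeq E_0(\cE)^{\oplus 2}$. Choose a small full subcategory $\mathcal I \subseteq \Add$ containing all $\rS_n\rS_2\cE$ and $\rS_n(\cE \times \cE)$, and extend $E|_{\mathcal I}$ to a colimit preserving functor on presheaves of spaces.

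For $A \in \mathcal I$, the additive functors $A \to \cE$ form an exact $\infty$-category $\cE^A$, and $\mathrm{Map}(A,\rS_n\cE) = (\rS_n\cE^A)^\simeq$. The additivity theorem (\cite{Bar16}, see also \cite[\S4.1]{HM26}) says that
\[ |(\rS_\bullet\rS_2\cE^A)^\simeq| \to |(\rS_\bullet(\cE^A \times \cE^A))^\simeq| \]
is an equivalence. So the simplicial presheaves represented by $\rS_\bullet\rS_2\cE$ and $\rS_\bullet(\cE \times \cE)$ have the same realisation, and the claim follows by applying the extension of $E$.

If $\cE$ is split, every object of $\rS_n\cE$ is a sum of objects $P_ib$, and $\hom(P_ib,P_{i'}b') = 0$ for $i<i'$. By Lemma \ref{lem:triangular}, the graded pieces give an equivalence $E(\rS_n\cE) \simeq E(\cE)^{\oplus n}$. Thus $E(\rS_\bullet\cE)$ is the bar construction of $E(\cE)$, whose realisation is $\Sigma E(\cE)$.
\end{proof}

\subsection{The Calkin construction}\label{sec:calkin}

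For $C \in \Cat$ let $\Gamma C = \Ind(C)^{\aleph_1}$. Its objects are the colimits of sequences in $C$. Let $\Lambda C = \Gamma C/C$ be the Verdier quotient. If $Y = \colim_j y_j$ with $y_j \in C$, then the $y_j$ are cofinal in $C_{/Y}$, so that
\begin{equation}\label{eq:calkin}
\hom_{\Lambda C}(X,Y) \simeq \colim_j \hom_{\Gamma C}(X,Y/y_j).
\end{equation}

Now let $(C,\cE)$ be a pair. An \emph{$\cE$-sequence} is a sequence $0 = x_0 \to x_1 \to \cdots$ with all $x_{i+1}/x_i$ in $\cE$. Let $\Gamma\cE \subseteq \Gamma C$ be the closure under extensions of the colimits of $\cE$-sequences. Let $\Lambda\cE \subseteq \Lambda C$ be the closure under extensions of the image of $\Gamma\cE$. These constructions are functorial in pairs, preserve cofibre sequences of morphisms, and give back $\Gamma C$ and $\Lambda C$ when $\cE = C$.

The functor $X \mapsto \bigoplus_{\mathbb N} X$ preserves $\Gamma\cE$, because it sends $\colim_i x_i$ to $\colim_i (x_i \oplus \dots \oplus x_0)$. Hence $E_0(\Gamma\cE) = 0$, and the null-composite sequence $\cE \to \Gamma\cE \to \Lambda\cE$ gives a natural map $E_0(\cE) \to \Omega E_0(\Lambda\cE)$.

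\begin{definition}
We set $E_j(\cE) = \Omega^j E_0(\Lambda^j\cE)$ and $\widetilde E(\cE) = \colim_j E_j(\cE)$.
\end{definition}

Each $E_j$ is additive by Lemma \ref{lem:additive}.

\begin{lemma}\label{lem:split}
If $\cE$ is split, then all the maps $E(\cE) \to E_0(\cE) \to E_1(\cE) \to \cdots$ are equivalences.
\end{lemma}
\begin{proof}
The colimit of an $\cE$-sequence is now a countable sum of objects of $\cE$. Mapping spectra between such sums are connective in $\Gamma C$, and so also in $\Lambda C$ by \eqref{eq:calkin}. The closures under extensions therefore add nothing, and $\Gamma\cE$ and $\Lambda\cE$ are split.

By \eqref{eq:calkin} again, the module $J_Y$ associated to the functor $\Gamma\cE \to \Lambda\cE$ is $\colim_j \hom(-,y_j)$ with $y_j \in \cE$. So $\cE \to \Gamma\cE \to \Lambda\cE$ is a Karoubi sequence in $\Add$ by Lemma \ref{lem:criterion}. Lemma \ref{lem:additive} now shows that $E(\cE) \to E_0(\cE) \to E_1(\cE)$ are equivalences, and we iterate.
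\end{proof}

\subsection{Frobenius resolutions}\label{sec:frobenius}

For an exact functor $p\colon C \to Q$ we write
\[ J(x,y) = \fib[\hom_C(x,y) \to \hom_Q(px,py)], \]
which is exact in both variables.

\begin{definition}
A \emph{Frobenius resolution} of a stable $\infty$-category $Q$ consists of pairs $(C,\cZ) \subseteq (C,\cF)$, an exact functor $p\colon C \to Q$, an automorphism $T$ of $(C,\cF)$ and a cofibre sequence $\id \to I \to T$ of exact endofunctors of $C$, such that:
\begin{enumerate}
\item[(F1)] $I(\cF) \subseteq \cZ$ and $p(\cZ) = 0$;
\item[(F2)] $J(x,y)$ is connective for all $x,y \in \cF$;
\item[(F3)] $\cF \to Q$ is essentially surjective.
\end{enumerate}
\end{definition}

By (F1) and (F2), both $\hom(z,x)$ and $\hom(x,z)$ are connective for $z \in \cZ$ and $x \in \cF$. So the objects of $\cZ$ are projective and injective in $\cF$, the pair $\cZ$ is split, and $\cZ \subseteq \cF$ is left and right special. In the theory of \cite[\S3.4]{HM26}, the quotient is formed by inverting the inclusions with cofibre in $\cZ$. These are split, so the quotient should not depend on whether we remember the exact structure of $\cF$. We prove the statement we need directly.

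\begin{proposition}\label{prop:keller}
For any Frobenius resolution, the underlying additive $\infty$-categories form a Karoubi sequence $\cZ \to \cF \to Q$.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. By (F2), the fibre sequence defining $J(x,y)$ remains one after taking connective covers. So $J_y$ is the restriction of $J(-,y)$ to $\cF$. For $z \in \cZ$ this is the representable module $\cF(-,z)$.

The cofibre sequence $T^{-1}y \to IT^{-1}y \to y$ thus gives a map $J_y \to \Sigma J_{T^{-1}y}$ whose fibre is represented by an object of $\cZ$. Iterating, we get a sequence
\[ J_y \to \Sigma J_{T^{-1}y} \to \Sigma^2 J_{T^{-2}y} \to \cdots \]
whose colimit vanishes, since the $n$-th term is $n$-connective. Hence $J_y$ is the colimit of the fibres of the maps $J_y \to \Sigma^n J_{T^{-n}y}$. Each of these fibres is a finite extension of shifts of modules represented by objects of $\cZ$.
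\end{proof}

\begin{lemma}\label{lem:lift}
Assume \textup{(F1)} and \textup{(F2)}, and let $x,y \in \cF$. Every map $px \to py$ lifts to a map $x \to y \oplus Ix$ whose cofibre lies in $\cF$.
\end{lemma}
\begin{proof}
Since $\pi_{-1}J(x,y) = 0$, the map lifts to a map $x \to y$. Combine this with $x \to Ix$. The cofibre of the resulting map is an extension of $Tx$ by $y$.
\end{proof}

\begin{proposition}\label{prop:stable}
Applying $\rS_n$ or $\Lambda$ to a Frobenius resolution of $Q$ gives a Frobenius resolution of $\rS_nQ$ or $\Lambda Q$, respectively.
\end{proposition}
\begin{proof}
The functors $p$, $T$, $I$ and condition (F1) carry over by functoriality. By (F3) and Lemma \ref{lem:lift}, every finite or infinite sequence $0 \to q_1 \to q_2 \to \cdots$ in $Q$ lifts, one step at a time, to a sequence with cofibres in $\cF$. This gives (F3) in both cases.

It remains to check (F2). An object of $\rS_n\cF$ is a finite extension of objects $P_ib$ with $b \in \cF$, and $J(P_ib,y) = J(b,y_i)$ is connective. This settles the case of $\rS_n$.

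For $\Lambda$, exactness of $J$ reduces us to objects $X = \colim_i x_i$ and $Y = \colim_j y_j$ given by $\cF$-sequences. For the functor $\Gamma p$ we have
\[ J(X,Y) = \lim_i \colim_j J(x_i,y_j). \]
This is the limit of a tower of connective spectra whose transition maps have connective fibres $\colim_j J(x_{i+1}/x_i,y_j)$. The transition maps are thus surjective on $\pi_0$, and the limit is connective. By \eqref{eq:calkin}, the corresponding spectrum for $\Lambda p$ is $\colim_j J(X,Y/y_j)$. It is connective because each $Y/y_j$ is again the colimit of an $\cF$-sequence.
\end{proof}

\begin{corollary}\label{cor:cofibre}
For every Frobenius resolution and every $j \geq 0$, the sequence $E_j(\cZ) \to E_j(\cF) \to E_j(Q)$ is a cofibre sequence.
\end{corollary}
\begin{proof}
By Propositions \ref{prop:keller} and \ref{prop:stable}, the sequence $\rS_n\Lambda^j\cZ \to \rS_n\Lambda^j\cF \to \rS_n\Lambda^jQ$ is Karoubi in $\Add$ for every $n$. Apply $E$ and take geometric realisations.
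\end{proof}

\subsection{The Gillet--Waldhausen theorem}\label{sec:gw}

In this subsection we prove that $\widetilde E$ extends $E$.

\begin{proposition}\label{prop:gw}
For every $B \in \Add$ and every $j \geq 0$, the map $E_j(B) \to E_j(\St B)$ is an equivalence.
\end{proposition}

We resolve $Q = \St B$ by bounded complexes in $B$, which we model as filtered objects. Let $C \subseteq \Fun(\ZZ,Q)$ consist of the sequences $x$ which are zero in sufficiently negative degrees and are eventually constant. Put $px = \colim_n x_n$ and $\gr_n x = x_n/x_{n-1}$, and define
\[ \cF = \{x \in C \mid \gr_n x \in \Sigma^n B \text{ for all } n\}, \qquad (Ix)_n = \gr_n x, \qquad (Tx)_n = \Sigma x_{n-1}. \]
There is an evident cofibre sequence $\id \to I \to T$.

For $b \in Q$, let $F^nb \in C$ be $\Sigma^nb$ in degrees $\geq n$ and zero below. Let $Z^nb \in C$ be $\Sigma^nb$ in degree $n$ and zero elsewhere. Then $\hom(F^nb,y) = \hom(\Sigma^nb,y_n)$, and there is a cofibre sequence
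\begin{equation}\label{eq:disc}
F^nb \to Z^nb \to F^{n+1}b.
\end{equation}
Let $\cZ \subseteq \cF$ consist of the finite sums of objects $Z^nb$ with $b \in B$.

\begin{lemma}\label{lem:complexes}
These data form a Frobenius resolution of $\St B$.
\end{lemma}
\begin{proof}
The transition maps of $Ix$ are null, so $Ix \simeq \bigoplus_n Z^n(\Sigma^{-n}\gr_n x)$. This gives (F1).

Every object of $\cF$ is a finite extension of objects $F^nb$ with $b \in B$. For $y \in \cF$ we have
\[ J(F^nb,y) = \hom(\Sigma^{n+1}b,\,py/y_n). \]
This is connective, because $py/y_n$ is a finite extension of objects of $\Sigma^mB$ with $m>n$. So (F2) holds. In particular, mapping spectra in $\cZ$ are connective, so $\cZ$ is closed under extensions.

Finally, the essential image of $\cF$ contains $B$. It is closed under $\Sigma^{\pm1}$ since $pT \simeq \Sigma p$, and under cofibres by Lemma \ref{lem:lift}. It is therefore all of $\St B$.
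\end{proof}

Let $\cG$ be the split pair $(\bigoplus_\ZZ Q,\bigoplus_\ZZ B)$ of finitely supported graded objects. We have morphisms of pairs
\[ \iota\colon \cG \to \cF, \quad (b_n) \mapsto \bigoplus_n F^nb_n, \qquad\qquad \gamma\colon \cF \to \cG, \quad x \mapsto (\Sigma^{-n}\gr_n x), \]
and $\gamma\iota \simeq \id$.

\begin{lemma}\label{lem:swindle}
Every additive functor on pairs sends $\gamma$ to an equivalence.
\end{lemma}
\begin{proof}
We write $[f]$ for the map induced by an endomorphism $f$ of $\cF$, and show that $[\iota\gamma] = [\id]$. Let $x^{\leq n}$ be the sequence $m \mapsto x_{\min(m,n)}$, and put $x^{>n} = x/x^{\leq n}$ and $x^{(n)} = x^{\leq n}/x^{\leq n-1}$. Then $\iota\gamma(x) = \bigoplus_n x^{(n)}$. For each $x$, the object $x^{\leq n}$ vanishes for $n \ll 0$ and $x^{>n}$ vanishes for $n \gg 0$. We therefore have cofibre sequences of endomorphisms of $\cF$
\[ \bigoplus_{n \leq 0} x^{\leq n-1} \to \bigoplus_{n \leq 0} x^{\leq n} \to \bigoplus_{n \leq 0} x^{(n)}, \qquad\qquad \bigoplus_{n \geq 1} x^{(n)} \to \bigoplus_{n \geq 1} x^{>n-1} \to \bigoplus_{n \geq 1} x^{>n}. \]
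After cancelling common summands, they give $[x^{\leq 0}] = [\bigoplus_{n \leq 0} x^{(n)}]$ and $[x^{>0}] = [\bigoplus_{n \geq 1} x^{(n)}]$. Adding these two equalities proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gw}]
By \eqref{eq:disc}, the spectrum $\hom(Z^mb,Z^nb')$ is $\hom(b,b')$ if $n = m$, and it vanishes if $n<m$. Lemmas \ref{lem:triangular} and \ref{lem:split} thus identify both $E_j(\cZ)$ and $E_j(\cG)$ with $\bigoplus_\ZZ E(B)$. By Lemma \ref{lem:swindle}, $\gamma$ identifies $E_j(\cF)$ with $\bigoplus_\ZZ E(B)$ as well.

Write $e_n$ for the inclusion of the $n$-th summand. By \eqref{eq:disc}, the map $E_j(\cZ) \to E_j(\cF)$ is $e_n+e_{n+1}$ on the $n$-th summand, while $F^0\colon B \to \cF$ induces $e_0$. The elements $e_0$ and $e_n+e_{n+1}$, for $n \in \ZZ$, form a basis of the free abelian group on the $e_n$. So
\[ E_j(B) \oplus E_j(\cZ) \to E_j(\cF) \]
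is an equivalence. Since $pF^0$ is the inclusion $B \subseteq \St B$, the result follows from Corollary \ref{cor:cofibre} and Lemma \ref{lem:complexes}.
\end{proof}

\subsection{Localisation}\label{sec:localisation}

We now restrict $\widetilde E$ to $\Cat$. The functor $\Gamma$ preserves $\aleph_1$-filtered colimits, since its objects and mapping spectra are described by countable diagrams. Hence so do $\Lambda$, the $E_j$ and $\widetilde E$. Moreover, $\Gamma$ and $\Lambda$ are insensitive to idempotent completion, and so the same is true of $\widetilde E$.

\begin{proposition}\label{prop:localising}
The functor $\widetilde E\colon \Cat \to \cX$ is a localising invariant.
\end{proposition}
\begin{proof}
Call a sequence $s = (D \to C \to Q)$ \emph{exact} if $D$ is a full stable subcategory of $C$ and $Q = C/D$. Put
\[ \delta(s) = \cofib\big[\cofib[E_0(D) \to E_0(C)] \to E_0(Q)\big]. \]
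If $s$ is exact then so is $\Gamma s$, by \cite[Theorem 4.4.9]{Nee01}. So is $\Lambda s$: the functor $\Lambda D \to \Lambda C$ is fully faithful by \eqref{eq:calkin}, and quotients commute with quotients. We must show that $\colim_j \Omega^j\delta(\Lambda^js) = 0$. It is enough to prove that $\delta(s) \to \Omega\delta(\Lambda s)$ is null for every exact $s$.

Let $C' \subseteq \Gamma C$ be the preimage of $Q \subseteq \Gamma Q$. We obtain an exact sequence $s' = (\Gamma D \to C' \to Q)$, and we claim that $\delta(s') = 0$.

Suppose first that the homotopy category of $C$ is countable. For $c \in C$, the restriction of $\hom(-,c)$ to $D$ has countable homotopy groups, and so is $\aleph_1$-compact in $\Ind(D)$. The right adjoint of $\Ind(D) \subseteq \Ind(C)$ therefore carries $\Gamma C$ into $\Gamma D$. Thus $\Gamma D \subseteq C'$ has a right adjoint, and $\delta(s') = 0$ by additivity. In general, write $C$ as an $\aleph_1$-filtered colimit of stable $\infty$-categories $C_i$ with countable homotopy category, and let $D_i \subseteq C_i$ be the preimage of $D$. The construction $s \mapsto \delta(s')$ commutes with this colimit, so the claim holds for all $s$.

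Every object of $C'$ is linked to an object of $C$ by maps with cofibre in $\Gamma D$. The functor $C' \to \Lambda C$ therefore lands in the full subcategory $\Lambda D$. Setting $s'' = (\Lambda D = \Lambda D \to 0)$, we obtain a map of null-composite sequences
\[ (s \to s' \to s'') \longrightarrow (s \to \Gamma s \to \Lambda s) \]
which is the identity on $s$. As $\delta$ vanishes on both middle terms, the map $\delta(s) \to \Omega\delta(\Lambda s)$ factors through $\Omega\delta(s'') = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
By Lemma \ref{lem:split} and Proposition \ref{prop:gw}, the natural maps $E(B) \to \widetilde E(B) \to \widetilde E(\St B)$ are equivalences. We saw above that $\widetilde E$ is $\aleph_1$-finitary, and it is localising by Proposition \ref{prop:localising}.
\end{proof}

\section{Prestable and localising motives}\label{sec:motives}

\subsection{Full faithfulness on additive $\infty$-categories}\label{sec:ff}

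\begin{theorem}\label{thm:ff}
Let $X,Y \in \Mpst$, and suppose that $Y$ lies in the thick subcategory generated by the objects $U(B)$ with $B \in \Add$. Then $\hom(X,Y) \to \hom(\Phi X,\Phi Y)$ is an equivalence.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:extension} to $U$. By (U3) there is an exact $\aleph_1$-finitary functor $\Psi\colon \Mloc \to \Mpst$ with $\Psi\Uloc \simeq \widetilde U$. We thus have an equivalence $U \simeq \Psi\Phi U$. By Lemma \ref{lem:unit} it extends to a natural transformation $\eta\colon \id \to \Psi\Phi$.

Next we construct a transformation $\kappa\colon \Phi\Psi \to \id$. Since $\Phi$ preserves colimits, $\Phi\widetilde U = \widetilde E$ for the invariant $E = \Uloc \circ \St$. If $C$ is stable, the identity of its underlying additive $\infty$-category extends to a natural exact functor $\St C \to C$. Applying this to each $\rS_nC$ gives a map
\[ E_0(C) \to \Omega|\Uloc(\rS_\bullet C)| \simeq \Uloc(C). \]
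As $\Uloc(C) \simeq \Omega\Uloc(\Lambda C)$, these maps assemble to a natural map $\widetilde E(C) \to \Uloc(C)$. By (U3) this determines $\kappa$.

By construction, the composite $E(B) \to \widetilde E(\St B) \to \Uloc(\St B)$ is the identity. Its first map is an equivalence, so $\kappa$ is an equivalence at every object $\Phi U(B)$.

For $X = U(A)$ and $Y = U(B)$, consider the maps
\[ \hom(X,Y) \to \hom(\Phi X,\Phi Y) \to \hom(\Psi\Phi X,\Psi\Phi Y) \to \hom(\Phi\Psi\Phi X,\Phi\Psi\Phi Y). \]
The composite of the first two is an equivalence, because $\eta$ is an equivalence at $X$ and $Y$. The composite of the last two is an equivalence, because $\kappa$ is an equivalence at $\Phi X$ and $\Phi Y$. Hence all three maps are equivalences.

Finally, for fixed $Y = U(B)$, the objects $X$ for which the theorem holds form a localising subcategory, which is everything by Lemma \ref{lem:unit}. The objects $Y$ for which it holds for all $X$ form a thick subcategory.
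\end{proof}

\subsection{Right completeness}\label{sec:complete}

Write $\cM = \Mpst$. Let $\cM_{\geq 0}$ be the closure of the objects $U(A)$ under colimits and extensions. It is generated by the motives of compact $A$, so it is the connective part of a t-structure by \cite[Proposition 1.4.4.11]{HA}.

\begin{lemma}\label{lem:complete}
For every $Y \in \cM$ we have $Y \simeq \colim_n \tau_{\geq -n}Y$.
\end{lemma}
\begin{proof}
Let $\cR = \lim_n \cM_{\geq -n}$, the limit being taken along the truncation functors. This is the stabilisation of $\cM_{\geq 0}$, so it is presentable and stable. The functor $t\colon \cM \to \cR$, $Y \mapsto (\tau_{\geq -n}Y)_n$, has the left adjoint $r(Y_\bullet) = \colim_n Y_n$. The restriction of $t$ to $\cM_{\geq -n}$ is left adjoint to the projection $\cR \to \cM_{\geq -n}$. In particular this restriction preserves colimits, and $Y_\bullet \simeq \colim_n t(Y_n)$ for every $Y_\bullet \in \cR$.

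It follows that $tU$ is a finitary localising invariant. By (U1) there is a colimit preserving functor $s\colon \cM \to \cR$ with $sU \simeq tU$, and then $rs \simeq \id$. The adjoint map $s \to t$ is an equivalence on the objects $U(A)$. Both functors are exact and preserve colimits in $\cM_{\geq 0}$, so it is an equivalence on every $\cM_{\geq -n}$. Therefore
\[ sr(Y_\bullet) \simeq \colim_n s(Y_n) \simeq \colim_n t(Y_n) \simeq Y_\bullet. \]
Thus $r$ is an equivalence, and so is the counit $rt \to \id$.
\end{proof}

\begin{corollary}\label{cor:sum}
If $Y_j \in \cM_{\leq -a_j}$ with $a_j \to \infty$, then $\bigoplus_j Y_j \simeq \prod_j Y_j$.
\end{corollary}
\begin{proof}
Each $\cM_{\leq -a}$ is closed under products. Hence $\tau_{\geq -n}\prod_j Y_j \simeq \bigoplus_j \tau_{\geq -n}Y_j$, where the sum has finitely many non-zero terms. Pass to the colimit over $n$ and apply Lemma \ref{lem:complete}.
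\end{proof}

\subsection{Truncated polynomial algebras}\label{sec:truncated}

The counterexample rests on two facts about $\THH(\FF_p)$. Recall from Antieau and Nikolaus \cite{AN21} that $p$-typical cyclotomic spectra carry a t-structure whose connective objects are those with connective underlying spectrum, and that $\THH(\FF_p)$ lies in its heart.

\begin{lemma}\label{lem:retract}
The map of spectra $\THH(\FF_p) \to \THH(\Phi\tau_{\leq 0}U(\FF_p))$ has a retraction.
\end{lemma}
\begin{proof}
The functor $\THH \circ \Phi$ lifts to a colimit preserving functor from $\cM$ to $p$-typical cyclotomic spectra. It preserves connective objects, since $\THH$ of an additive $\infty$-category is connective. So $\THH(\Phi\tau_{\geq 1}U(\FF_p))$ is $1$-connective, and its map to $\THH(\FF_p)$ is null.
\end{proof}

We write $\FF_p[\epsilon]$ for the dual numbers, and map $\FF_p[y]/y^j$ to it by $y \mapsto \epsilon$.

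\begin{lemma}\label{lem:class}
Let $j \geq 2$, let $q$ be a positive odd integer, and let $p > (j-1)(q+1)$ be a prime. Then there is a class in $\K_q(\FF_p[y]/y^j)$ whose Dennis trace has non-zero image in $\THH_q(\FF_p[\epsilon])$.
\end{lemma}
\begin{proof}
We use the weight decomposition
\[ \THH(\FF_p[y]/y^j) \simeq \bigoplus_{w \geq 0} \THH(\FF_p) \otimes N(w) \]
of \cite{HeM97}, see also \cite{Spe20}. Here $N(w)$ is the weight $w$ part of the cyclic bar construction of the pointed monoid $\{0,1,y,\dots,y^{j-1}\}$, and the Frobenius multiplies weights by $p$. The pointed space $N(w)$ is a finite complex with an action of the circle $\TT$. The subgroup $C_p$ acts freely away from the base point when $p \nmid w$, and $N(1) \simeq \TT_+$.

Let $W$ be the cyclotomic spectrum given by the weights $w \geq 1$. Let $W'$ be the one given by the weights $w \geq p$, and put $W'' = W/W'$. All three are $p$-complete. By the Dundas--Goodwillie--McCarthy theorem \cite{DGM13}, the cyclotomic trace identifies $\K(\FF_p[y]/y^j,(y))$ with $\TC(W)$.

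An $n$-simplex of $N(w)$ other than the base point has $w \leq (n+1)(j-1)$. Our bound on $p$ thus implies that $W'$ is $(q+1)$-connective, and so $\TC(W')$ is $q$-connective. Hence $\pi_q\TC(W) \to \pi_q\TC(W'')$ is surjective.

Since $W''$ involves only the weights $1 \leq w < p$, we have $(W'')^{tC_p} = 0$. The formula of \cite{NS18} then gives $\TC(W'') \simeq (W'')^{h\TT}$. In weight one, the map to $W''$ is the split injection
\[ \Sigma\THH(\FF_p) \simeq (\THH(\FF_p) \otimes \TT_+)^{h\TT} \to \THH(\FF_p) \otimes \TT_+. \]
By B\"okstedt periodicity, $\pi_q\Sigma\THH(\FF_p) \neq 0$. We thus obtain a class in $\K_q$ whose trace has a non-zero component of weight one. The map to $\THH(\FF_p[\epsilon])$ preserves weights and is an equivalence in weight one, which finishes the proof.
\end{proof}

\subsection{Failure of fullness}\label{sec:not-full}

\begin{theorem}\label{thm:not-full}
The functor $\Phi\colon \Mpst \to \Mloc$ is not full. More precisely, let
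\[ X = \fib\big[U(\ZZ[y]) \to U(\ZZ[y^{\pm1}])\big]. \]
Then there is a prestable motive $Y$ such that $\pi_n\hom(X,Y) = 0$ for $n = 0$ and $n = -1$, while $\pi_n\hom(\Phi X,\Phi Y) \neq 0$ for at least one of these two values.
\end{theorem}

We begin by writing $\Phi X$ as a colimit. Let $S$ be a commutative noetherian ring, let $y \in S$, and let $M,M'$ be finitely generated modules killed by a power of $y$. It is a standard consequence of the Artin--Rees lemma that
\begin{equation}\label{eq:ext}
\colim_j \Ext^*_{S/y^j}(M,M') \cong \Ext^*_S(M,M').
\end{equation}
Let $\cD_j$ be the bounded derived $\infty$-category of finitely generated $\ZZ[y]/y^j$-modules. By \eqref{eq:ext}, the colimit of the $\cD_j$ along restriction of scalars is the kernel of $\Perf(\ZZ[y]) \to \Perf(\ZZ[y^{\pm1}])$. Hence
\begin{equation}\label{eq:colim}
\Phi X \simeq \colim_j \Uloc(\cD_j).
\end{equation}

Let $\mathbb S[\epsilon]$ be the spherical monoid algebra of the pointed monoid $\{0,1,\epsilon\}$ with $\epsilon^2 = 0$. Then $\Perf(\mathbb S[\epsilon]) \otimes \cD_j$ is the thick subcategory of the derived $\infty$-category of $\ZZ[\epsilon][y]/y^j$ generated by the modules $\ZZ[\epsilon] \otimes M$ with $M \in \cD_j$. Let $\Delta$ be the module $\ZZ[\epsilon]$ with $y$ acting as $\epsilon$.

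\begin{lemma}\label{lem:diagonal}
There is a $j_0 \geq 2$ such that $\Delta \in \Perf(\mathbb S[\epsilon]) \otimes \cD_j$ for all $j \geq j_0$.
\end{lemma}
\begin{proof}
The cofibre of multiplication by $y-\epsilon$ on $\ZZ[\epsilon][y]/y^2$ lies in this subcategory for every $j \geq 2$. It has homology $H_0 = \Delta$ and $H_1$, and so it is classified by an element of $\Ext^2(\Delta,H_1)$. Now $\Delta$ has projective dimension one over $\ZZ[\epsilon][y]$. By \eqref{eq:ext} the element vanishes for large $j$, and $\Delta$ is then a retract of the cofibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:not-full}]
For each $j \geq j_0$ put $q_j = 2j+1$. Choose a prime $p_j$ and a class $x_j \in \K_{q_j}(\FF_{p_j}[y]/y^j)$ as in Lemma \ref{lem:class}, and define
\[ Y_j = \Sigma^{-q_j}\tau_{\leq 0}U(\FF_{p_j}), \qquad Y = \bigoplus_{j \geq j_0} Y_j. \]
By Corollary \ref{cor:sum}, $Y$ is the product of the $Y_j$, and so lies in $\cM_{\leq -5}$. Since $X \in \cM_{\geq -1}$, we have $\pi_n\hom(X,Y) = 0$ for $n = 0,-1$.

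The derived tensor product over $\ZZ[y]/y^j$ defines an exact functor
\[ \cD_j \otimes \Perf(\FF_{p_j}[y]/y^j) \to \Perf(\FF_{p_j}), \]
because the objects of $\cD_j$ are perfect over $\ZZ$. Pairing with $x_j$ gives a map $\Sigma^{q_j}\Uloc(\cD_j) \to \Phi U(\FF_{p_j})$. Composing with the truncation, we obtain a map
\[ g_j\colon \Uloc(\cD_j) \to \Phi Y_j. \]

We detect these maps using $\Delta$. For a localising motive $M$, write $\K^\epsilon(M) = \K_0(\Uloc(\Perf\mathbb S[\epsilon]) \otimes M)$. This functor preserves direct sums. By Lemma \ref{lem:diagonal} we have a class $[\Delta] \in \K^\epsilon(\Uloc(\cD_{j_0}))$. For a map $h\colon \Uloc(\cD_{j_0}) \to M$, put $\beta(h) = h_*[\Delta] \in \K^\epsilon(M)$. We claim that
\begin{equation}\label{eq:detect}
\beta(g_j|_{\cD_{j_0}}) \neq 0 \qquad \text{for all } j \geq j_0.
\end{equation}
Indeed, tensoring with $\Delta$ over $\ZZ[y]/y^j$ is base change along $\FF_{p_j}[y]/y^j \to \FF_{p_j}[\epsilon]$. So, up to sign, the class in \eqref{eq:detect} is obtained by mapping $x_j$ to $\K_{q_j}(\FF_{p_j}[\epsilon])$ and then applying the truncation map. Its Dennis trace is the image of a non-zero element under the map
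\[ \THH(\mathbb S[\epsilon]) \otimes \THH(\FF_{p_j}) \to \THH(\mathbb S[\epsilon]) \otimes \THH(\Phi\tau_{\leq 0}U(\FF_{p_j})), \]
which is split injective by Lemma \ref{lem:retract}. This proves the claim.

Suppose now that $\pi_n\hom(\Phi X,\Phi Y) = 0$ for both $n = 0$ and $n = -1$. Consider the tower of groups $G_j = \pi_0\hom(\Uloc(\cD_j),\Phi Y)$ for $j \geq j_0$. By \eqref{eq:colim} and the Milnor sequence, both $\lim_j G_j$ and $\lim^1_j G_j$ vanish. We regard $g_j$ as an element of $G_j$. Since $\lim^1$ vanishes, there are elements $h_j \in G_j$ with
\[ h_j - h_{j+1}|_{\cD_j} = g_j \qquad \text{for all } j \geq j_0. \]

Fix $v \geq j_0$, and let $h_j^v \in G_j$ be the composite of $h_j$ with the idempotent of $\Phi Y$ which projects onto $\Phi Y_v$. Then $h_j^v - h_{j+1}^v|_{\cD_j}$ equals $g_v$ for $j = v$, and is zero otherwise. The elements $h_j^v$ with $j>v$ therefore define an element of $\lim_j G_j = 0$, and so they all vanish. It follows that $h_v^v = g_v$, and hence that $h_{j_0}^v = g_v|_{\cD_{j_0}}$.

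By \eqref{eq:detect}, the element
\[ \beta(h_{j_0}) \in \K^\epsilon(\Phi Y) = \bigoplus_{v \geq j_0} \K^\epsilon(\Phi Y_v) \]
has a non-zero component for every $v$. This is impossible in a direct sum, and the proof is complete.
\end{proof}

\begin{corollary}
The extension $\widetilde U\colon \Cat \to \Mpst$ of Theorem \ref{thm:extension} is not finitary.
\end{corollary}
\begin{proof}
Otherwise the functor $\Psi$ in the proof of Theorem \ref{thm:ff} would preserve colimits, by (U2) and (U3). Then $\eta$ and $\kappa\Phi$ would be equivalences on all of $\Mpst$, by Lemma \ref{lem:unit}. That proof would then show that $\Phi$ is fully faithful, contradicting Theorem \ref{thm:not-full}.
\end{proof}

\end{document}
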